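\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Quasi-perfect Lee Codes of Radius 2 without the Hasse--Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short elementary proof is given of the theorem of Camarero and Mart\'{\i}nez that every prime $p\geq 7$ with $p\equiv\pm5\pmod{12}$ admits a linear 2-quasi-perfect Lee code of length $2[\frac p4]$ and redundancy 2. When $p\equiv 5\pmod{12}$, earlier proofs bound the covering radius by applying the Hasse--Weil theorem to a family of cubic curves. Here that step is replaced by two quadratic equations whose discriminants differ by a non-square factor, so that one of them is solvable. No point counting on cubics, character sums or computer checks are needed.
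\end{abstract}

\section{Introduction}

Quasi-perfect Lee codes owe their interest to the conjecture of Golomb and Welch \cite{GW}, according to which Lee spheres of radius at least 2 never tile a space of dimension at least 3. Horak and Kim surveyed the first fifty years of this problem in \cite{HK}. Later, Leung and Zhou in \cite{LZ} ruled out linear tilings of radius 2 in these dimensions.

On the constructive side, Camarero and Mart\'{\i}nez in \cite{CM} obtained 2-quasi-perfect codes of unbounded length from the Gaussian integers of norm 1 modulo $p$. The hard part of their proof is the covering radius. For $p\equiv3\pmod4$ a counting argument suffices, and one had been given for the associated graphs by Vinh and Dung in \cite{VD}. For $p\equiv1\pmod4$ the count falls short. In that case \cite{CM} proves that certain cubics are absolutely irreducible and then invokes the Hasse--Weil bound. The diameter of the same graphs had also been studied, through character sums, by Hart \textsl{et al.} in \cite{Hart}.

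Mesnager, Tang and Qi in \cite{MTQ} recast the construction in terms of a circle and a hyperbola and extended it to prime powers. Recently, Satake in \cite{Satake} built codes from the curve $y=x^3$, which have the same parameters when $p\equiv5\pmod{12}$. For these primes, both papers again rely on absolute irreducibility and the Hasse--Weil bound.

The purpose of this paper is to prove the main theorem of \cite{CM}, for the same codes, using only the basic properties of finite fields. Below, $[a]$ is the integer nearest to $a$.

\begin{theorem}[Camarero and Mart\'{\i}nez]\label{thm:main}
Let $p\geq7$ be a prime with $p\equiv\pm5\pmod{12}$, and put $n=2[\frac p4]$. Then $\mathbb Z_p^n$ contains a linear 2-quasi-perfect Lee code with $p^{n-2}$ codewords.
\end{theorem}

The new step concerns $p\equiv5\pmod{12}$, where each vector $(t,1)$ has to be written as a sum of at most three points $(a,a^{-1})$. Two points suffice if $t(t-4)$ is a nonzero square. Subtracting the point with $a=t-3$ multiplies this discriminant by $-3$, up to a square, and $-3$ is a non-square. So if the first attempt fails, the second succeeds. The degenerate values of $t$ are settled by explicit identities.

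\begin{example}
For $p=17$ the code has parity-check matrix
$$\begin{pmatrix}1&2&3&4&5&6&7&8\\1&9&6&13&7&3&5&15\end{pmatrix}.$$
The syndrome $(5,1)$ has discriminant $5$, a non-square. Subtracting the column $(2,9)$ leaves $(3,9)$, whose discriminant is $-3\cdot5=6^2$. The quadratic formula then gives $(3,9)=(7,5)-(4,13)$, so $(5,1)$ is the syndrome of the word $e_2-e_4+e_7$ of weight 3.
\end{example}

Section~\ref{sec:codes} defines the codes and reduces Theorem~\ref{thm:main} to two statements about sums of points of a conic. They are proved in Sections~\ref{sec:correction} and~\ref{sec:covering}. Section~\ref{sec:discussion} concludes the proof and compares it with the earlier ones.

\section{Codes and Conics}\label{sec:codes}

Identify $\mathbb Z_p$ with the field $\F_p$. The \textsl{Lee weight} of $x\in\F_p^n$ is $\sum_j|x_j|$, where each $x_j$ is represented by an integer between $-p/2$ and $p/2$. The distance between two words is the weight of their difference, and the \textsl{sphere} $B_r^n$ consists of the words of weight at most $r$. Choosing the $k$ nonzero positions, their signs and their absolute values gives
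\begin{equation}\label{eq:sphere}
|B_r^n|=\sum_{k=0}^r2^k\binom nk\binom rk\qquad(2r<p).
\end{equation}
The \textsl{error correction} of a code is the largest $r$ for which the spheres of radius $r$ around the codewords are disjoint. Its \textsl{covering radius} is the least $r$ for which they cover $\F_p^n$. The code is \textsl{2-quasi-perfect} when these numbers are 2 and 3.

From now on $p$ and $n$ are as in Theorem~\ref{thm:main}. Thus $2n=p+1$ if $p\equiv7\pmod{12}$, and $2n=p-1$ if $p\equiv5\pmod{12}$. In both cases $n\geq4$ and $3\nmid 2n$. Let $U$ be the subgroup of order $2n$ of the cyclic group $\F_{p^2}^*$, and put
$$h(a)=(a,a^{-1}),\qquad H=\{h(a)\mid a\in U\}.$$
In the first case $a^{-1}=a^p$ on $U$, and in the second $U=\F_p^*$. Hence the conic $H$ lies in the two-dimensional $\F_p$-vector space
$$\Gamma=\begin{cases}
\{(z,z^p)\mid z\in\F_{p^2}\}&\text{if }p\equiv7\pmod{12},\\
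\F_p\times\F_p&\text{if }p\equiv5\pmod{12}.
\end{cases}$$
Observe that $-1\in U$ and $h(-a)=-h(a)$.

\begin{definition}
Write $U=\{\pm a_1,\dots,\pm a_n\}$. The code $\mathcal C_p$ is the kernel of the linear map
$$\phi:\F_p^n\longrightarrow\Gamma,\qquad\phi(x)=\sum_{j=1}^nx_jh(a_j).$$
\end{definition}

The next lemma is the usual translation into syndromes, as in \cite{CM,MTQ}. Sums may have repeated terms, and the empty sum is 0.

\begin{lemma}\label{lem:reduction}
Suppose that
\begin{enumerate}
\item[(A)] whenever $1\leq k\leq4$ and $b_1,\dots,b_k\in U$ satisfy $\sum_jh(b_j)=0$, two of the $b_j$ are opposite;
\item[(B)] every element of $\Gamma$ is a sum of at most three elements of $H$.
\end{enumerate}
Then $\mathcal C_p$ is 2-quasi-perfect and has $p^{n-2}$ codewords.
\end{lemma}

\begin{proof}
A word of weight $k$ is a sum of $k$ signed unit vectors $\pm e_j$, no two of them opposite, and $\phi(\pm e_j)=h(\pm a_j)$. By (A), every nonzero codeword therefore has weight at least 5, so the spheres of radius 2 are disjoint.

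By (B), $\phi(B_3^n)=\Gamma$. Hence $|\mathcal C_p|=p^{n-2}$ and $\mathcal C_p+B_3^n=\F_p^n$.

Since $n\geq4$ and $p\geq7$, formula \eqref{eq:sphere} gives
\begin{align*}
|B_2^n|&=2n^2+2n+1<(2n-1)^2\leq p^2,\\
|B_3^n|&=6n^2+1+8\tbinom n3>(2n+1)^2\geq p^2.
\end{align*}
So the $p^{n-2}$ spheres of radius 2 cannot cover $\F_p^n$, and those of radius 3 cannot be disjoint.
\end{proof}

\begin{remark}
These are the codes of \cite{CM}. Indeed, if $\iota\in\F_{p^2}$ satisfies $\iota^2=-1$, then $x+yi\mapsto(x+y\iota,x-y\iota)$ is an additive isomorphism from $\mathbb Z[i]/p\mathbb Z[i]$ to $\Gamma$. It carries the elements with $x^2+y^2=1$ onto $H$.
\end{remark}

\section{Error Correction of $\mathcal C_p$}\label{sec:correction}

Both classes of primes can be treated at once with an error-locator polynomial, the tool used by Berlekamp for negacyclic codes in \cite{Berlekamp}.

\begin{theorem}\label{thm:A}
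Condition (A) holds.
\end{theorem}

\begin{proof}
The hypothesis says that $\sum_jb_j=\sum_jb_j^{-1}=0$, so $k\neq1$. Consider $f(T)=\prod_j(T-b_j)$. Its coefficients of $T^{k-1}$ and of $T$ are $-\sum_jb_j$ and $-f(0)\sum_jb_j^{-1}$, and both vanish.

If $k=3$, then $f(T)=T^3+f(0)$, so the $b_j$ have the same cube. Cubing is injective on $U$ because $3\nmid|U|$. Thus $b_1=b_2=b_3$ and $3b_1=0$, which is impossible.

If $k=2$ or $k=4$, then $f$ is an even polynomial. Hence $-b_1$ is another of its roots.
\end{proof}

\section{Covering Radius of $\mathcal C_p$}\label{sec:covering}

Condition (B) is proved separately for the two classes of primes. Only nonzero elements of $\Gamma$ need to be considered.

\subsection{Case $p\equiv7\pmod{12}$}

The following is a compressed form of the counting argument of \cite{VD,CM,MTQ}; see also Covert \textsl{et al.} \cite{CDP}.

\begin{theorem}\label{thm:circle}
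Condition (B) holds if $p\equiv7\pmod{12}$.
\end{theorem}

\begin{proof}
The first coordinate identifies $\Gamma$ with $\F_{p^2}$ and $H$ with $U$, which is the kernel of the norm $\mathcal N(z)=z^{p+1}\in\F_p$. Fix $z\neq0$. For $a\in U$,
$$\mathcal N(z-a)=(z-a)(z^p-a^{-1}),$$
so $\mathcal N(z-a)=s$ is equivalent to the quadratic equation
$$z^pa^2+(s-1-\mathcal N(z))a+z=0.$$
Therefore $\mathcal N(z-a)$ takes at least $(p+1)/2$ values as $a$ runs over $U$. In particular, so does $\mathcal N(1-b)$ for $b\in U$. Two subsets of $\F_p$ of this size must meet, so $\mathcal N(z-a)=\mathcal N(1-b)$ for some $a,b\in U$. It follows that $z-a=c(1-b)$ for some $c\in U$, with $c=1$ if both norms are zero. Hence $z=a+c+(-bc)$.
\end{proof}

\subsection{Case $p\equiv5\pmod{12}$}

Now $H$ is the hyperbola $xy=1$ in $\F_p^2$. The element $-3$ is a non-square in $\F_p$, since otherwise $(-1+\sqrt{-3})/2$ would have order 3 in $U=\F_p^*$. Counting 0 as a square, every $d\in\F_p$ thus satisfies
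\begin{equation}\label{eq:dichotomy}
d\text{ is a square}\quad\text{or}\quad{-3d}\text{ is a square}.
\end{equation}

The next criterion, and the reduction to vectors $(t,1)$ that follows it, also appear in \cite{MTQ}.

\begin{lemma}\label{lem:two}
Let $x,y\in\F_p^*$. If $D(x,y)=x^2-4x/y$ is a square, then $(x,y)$ is a sum of two elements of $H$.
\end{lemma}

\begin{proof}
The polynomial $T^2-xT+x/y$ has discriminant $D(x,y)$, so it has roots $a,b\in\F_p^*$. They satisfy $a+b=x$ and $a^{-1}+b^{-1}=(a+b)/(ab)=y$.
\end{proof}

\begin{theorem}\label{thm:hyperbola}
Condition (B) holds if $p\equiv5\pmod{12}$ and $p>5$.
\end{theorem}

\begin{proof}
The linear bijections $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(\lambda x,y/\lambda)$, for $\lambda\in\F_p^*$, preserve $H$. It is therefore enough to treat the vectors $(t,1)$ with $t\in\F_p$.

For $t\neq3,4$, write
\begin{equation}\label{eq:key}
(t,1)=h(t-3)+\Bigl(3,\frac{t-4}{t-3}\Bigr).
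\end{equation}
The last vector has nonzero coordinates, and its discriminant is
$$D'=9-\frac{12(t-3)}{t-4}=\frac{-3\,t(t-4)}{(t-4)^2}.$$
If $D'$ is a square, then \eqref{eq:key} and Lemma~\ref{lem:two} express $(t,1)$ as a sum of three elements of $H$. Otherwise $t\neq0$, and $D(t,1)=t(t-4)$ is a square by \eqref{eq:dichotomy}. Then two elements suffice.

For $t=4$, simply $(4,1)=h(2)+h(2)$.

For $t=3$, since $p>5$, there are the two decompositions
$$(3,1)=h(2)+\bigl(1,\tfrac12\bigr)=h(-5)+\bigl(8,\tfrac65\bigr),$$
in which all coordinates are nonzero. Here
$$D\bigl(1,\tfrac12\bigr)=-7,\qquad D\bigl(8,\tfrac65\bigr)=\tfrac{112}3=(-3)(-7)\bigl(\tfrac43\bigr)^2.$$
One of these is a square by \eqref{eq:dichotomy}, and Lemma~\ref{lem:two} applies again.
\end{proof}

\begin{remark}
The assumption $p\neq5$ enters this proof only at $t=3$. This matches the exception recorded in \cite{CM}: modulo 5, the element $2+2i$ has norm 3 and needs four summands.
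\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:A} gives (A), and Theorems~\ref{thm:circle} and~\ref{thm:hyperbola} give (B). By Lemma~\ref{lem:reduction}, the linear code $\mathcal C_p$ has the required parameters.
\end{proof}

The difference from the earlier proofs can be seen in one formula. Subtracting a general point $h(c)$, with $c\neq0,1,t$, from $(t,1)$ leaves a vector of discriminant
$$\frac{t-c}{c-1}\,\bigl(c(t-3-c)-t\bigr).$$
To make this a square is to find a point on a curve that in general has genus 1. The proofs in \cite{CM,MTQ} estimate the number of points on such curves, and \cite{Satake} does the same for its own cubics. However, one point is enough, and it is only needed when $(t,1)$ is not already a sum of two elements of $H$. Under that assumption the choice $c=t-3$, which cancels the term $c(t-3-c)$, works for every $t\neq3$. The general idea of forcing a square through a multiplicative relation among several candidates is known from the construction of points on elliptic curves by Ska\l ba \cite{Skalba} and by Shallue and van de Woestijne \cite{SW}.

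As a result, the Hasse--Weil theorem, the irreducibility of the cubics and the removal of their degenerate points all disappear. The zero divisors, which have their own lemmas in \cite{CM}, are just the case $t=0$ of \eqref{eq:key}. The exact counts of norms and sumsets in \cite{CM,MTQ} are not needed either, and neither is quadratic reciprocity.

\subsection{Related Problems}

The proof of Theorem~\ref{thm:hyperbola} is also an algorithm. Given a syndrome, it finds a word of weight at most 3 with that syndrome, using at most one quadratic residuosity test, one square root and a bounded number of field operations.

The arguments apply without change over a field of order $q=p^m$, for any prime $p\geq7$. One takes $2n=q+1$ if $q\equiv1\pmod3$ and $2n=q-1$ if $q\equiv2\pmod3$, and replaces $p$ by $q$ in the definitions of $U$, $\Gamma$ and $\mathcal N$. This yields 2-quasi-perfect codes in $\mathbb Z_p^n$ with $p^{n-2m}$ codewords. They are the codes of \cite{MTQ} in characteristic at least 7, together with the case $q=11$, which is excluded there.

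Finally, \cite{CM} also shows that the Gaussian construction has covering radius 3 when $p\equiv1\pmod{12}$. Those codes do not correct two errors and play no part in Theorem~\ref{thm:main}. Since $-3$ is then a square, the present method does not apply to them.

\end{document}
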